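\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\BR}{{\rm BR}}

\title{Sum Rules for Nonfactorizable $B^-\to\chi_{cJ}K^-,\ h_cK^-$ Amplitudes\\
from Charm Spin Conservation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The decays $B^-\to\chi_{c0}K^-$, $\chi_{c2}K^-$ and $h_cK^-$ are driven by
long-distance effects, which have been estimated with meson loops, with infrared
cutoffs, or for a Coulombic charmonium. We show that at leading order in the
heavy-quark, large-energy and velocity expansions their amplitudes obey
$A_{h_c}=\sqrt{2/3}\,A_{\chi_{c2}}-A_{\chi_{c0}}/\sqrt3$, whatever the soft
dynamics. A second relation fixes the nonfactorizable part of the $\chi_{c1}K^-$
amplitude. The color-singlet spectator correction to the first relation vanishes
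at leading twist, and its one-loop vertex correction is finite and is obtained in
closed form. At leading order the $\chi_{c0}$ and $\chi_{c2}$ data imply
$\BR(h_cK^-)=(1.7\text{--}9.3)\times10^{-5}$ with no hadronic parameter; the
measured value is $(3.7\pm1.2)\times10^{-5}$. For baryons the same argument
predicts an inverted hierarchy,
$\BR(\Lambda_b\to\chi_{c2}\Lambda)/\BR(\Lambda_b\to\chi_{c0}\Lambda)
=2.2\text{--}2.9$ at leading order, against $0.07$ for mesons.
\end{abstract}

\section{Introduction}

The production of $P$-wave charmonium is one of the clearest probes of
nonfactorizable dynamics in $B$ decays. A local $V-A$ current can create the
$\chi_{c1}$ but not its three spin partners. All four modes have nevertheless been
seen \cite{PDG,Belle}:
\begin{align}
\BR(B^-\to\chi_{c0}K^-)&=(15.1^{+1.5}_{-1.3})\times10^{-5}, &
\BR(B^-\to\chi_{c1}K^-)&=(47.4\pm2.2)\times10^{-5},\nonumber\\
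\BR(B^-\to\chi_{c2}K^-)&=(1.1\pm0.4)\times10^{-5}, &
\BR(B^-\to h_cK^-)&=(3.7\pm1.2)\times10^{-5}.
\label{data}
\end{align}
In Refs.~\cite{Pham,CDP1} the $\chi_{c0}$ mode was attributed to the rescattering
of $D_s^{(*)}D^{(*)}$ pairs through charmed meson exchange. The resulting
amplitude has the right size, but it varies by a factor of three with the
couplings and cutoffs. The same model gives
$\BR(h_cK^-)=(2\text{--}12)\times10^{-4}$ \cite{CDP2}, which is now excluded.

Quark-level calculations have their own difficulties. QCD factorization is
infrared divergent for these modes \cite{Song}, and its predictions depend on the
regulator \cite{PhamZhu,MGC1,MGC2}. The $k_T$-factorization results \cite{PQCD}
use model wave functions and omit the vertex corrections, while light-cone sum
rules give too small a $\chi_{c0}$ rate \cite{Melic}. The most complete treatment
is that of Beneke and Vernazza \cite{BV}. They absorbed the divergences into
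color-octet matrix elements and computed these for $m_cv^2\gg\Lambda$, where $v$
is the charm velocity in the bound state and $\Lambda$ is the hadronic scale. As
they point out, real charmonium has $m_cv^2\sim\Lambda$, and the matrix elements
then become unknown parameters.

Here we derive relations from which these unknowns drop out, and which therefore
hold also for $m_cv^2\sim\Lambda$. They follow from one observation: if the $s$
quark is energetic, the weak vertex produces the charm quark fully polarized along
the kaon direction, and soft rescattering cannot depolarize it.

The effective theory and the leading operator that we use are those of
Refs.~\cite{BGS,BV}. Eliminating soft matrix elements by a symmetry and computing
the finite remainder is the method used for heavy-to-light form factors
\cite{LEET}. Kivel applied it to the octet terms in $\chi_{cJ}\to K^*K$
\cite{Kivel}, and heavy-quark spin symmetry similarly relates the nonfactorizable
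$\bar B^0\to D^0\pi^0$ and $D^{*0}\pi^0$ amplitudes \cite{MPS}. To our knowledge
the relations below have not been given before. We first recall what is needed
from QCD factorization.

\section{$B^-\to\chi_{cJ}K^-,\ h_cK^-$ in QCD factorization}

Apart from penguin terms, to which we return in Section 4, the effective
Hamiltonian is
\begin{equation}
{\cal H}_{\rm eff}=\frac{G_F}{\sqrt2}V_{cb}V_{cs}^*\,(C_1O_1+C_2O_2)
=\frac{G_F}{\sqrt2}V_{cb}V_{cs}^*\,\bigl(a_2\,Q^{(1)}+2C_1\,Q^{(8)}\bigr).
\end{equation}
Here $a_2=C_2+C_1/N_c$ and, with $\Gamma^\mu=\gamma^\mu(1-\gamma_5)$,
\begin{gather}
O_2=Q^{(1)}=(\bar c\,\Gamma^\mu c)(\bar s\,\Gamma_\mu b),\qquad
Q^{(8)}=(\bar c\,\Gamma^\mu T^Ac)(\bar s\,\Gamma_\mu T^Ab),\nonumber\\
O_1=(\bar c\,\Gamma^\mu b)(\bar s\,\Gamma_\mu c)=Q^{(1)}/N_c+2Q^{(8)} .
\label{ops}
\end{gather}
We work in the rest frame of the charmonium, of mass $M$, with the 3-axis along
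the kaon momentum, and quantize all spins along this axis. With $p^\pm=p^0\pm p^3$
and $z=M^2/m_B^2$, the quark momenta at leading power are
\begin{equation}
p_b^+=M/z,\qquad p_b^-=M,\qquad p_s^+=M(1-z)/z,\qquad p_s^-=0 .
\label{kin}
\end{equation}

We take $m_b,m_c\gg\Lambda$ at fixed $z$, so that the kaon energy $E$ is large,
together with $v\ll1$ and $\Lambda\lesssim m_cv^2$. Below the heavy quark masses
the $b$ quark is static, the charm quarks are nonrelativistic and the $s$ quark is
collinear \cite{BGS,BV}. Our input is the standard power counting of this theory.
\begin{enumerate}
\item[(i)] The leading Lagrangian, including all chromoelectric couplings, is
independent of the spins of $c$, $\bar c$ and $b$. Spin-dependent interactions
give corrections of relative order $v^2$ or $\Lambda/m_b$ \cite{BBL}.

\item[(ii)] The small component of the energetic $s$ field equals a transverse
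covariant derivative of the large one, divided by $2E$. Operators containing such
a derivative contribute at relative order $\Lambda/E$, or through spectator
scattering at order $\alpha_s(\sqrt{E\Lambda})$. Soft overlap matrix elements
count as order $\alpha_s^0$. This is the counting behind the large-energy form
factor relations \cite{LEET}.

\item[(iii)] A $P$-wave amplitude is of order $v$ relative to an $S$-wave one. At
this order it comes either from an $S$-wave octet pair which undergoes a
chromoelectric dipole transition, or from a singlet operator with one derivative
\cite{BV}. At tree level the only derivative operator is the $^3P_1$ part of the
axial current. Its singlet component gives the factorizable $\chi_{c1}$ amplitude.
Any other effect of it needs two dipole transitions or a spin-dependent one, and
is of relative order $v^2$.
\end{enumerate}

The factorizable $J/\psi$ amplitude, which fixes our normalization, is
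\begin{equation}
A(J/\psi K^-)=\frac{G_F}{\sqrt2}V_{cb}V_{cs}^*\,a_2\,(m_B^2-M^2)\,f_+(M^2)\,
\sqrt{12/M}\;\Psi(0),
\label{psi}
\end{equation}
where $f_+$ is the $B\to K$ form factor and $\Psi$ the $c\bar c$ wave function.
For the $\chi_{c1}$, with radial function $R$, one has \cite{BV}
\begin{equation}
|A_1^{\rm fact}|=\sqrt2\,|a_2\,{\cal N}|,\qquad
{\cal N}=-i\,\frac{G_F}{\sqrt2}V_{cb}V_{cs}^*\,(m_B^2-M^2)\,f_+(M^2)\,
\frac{6R'(0)}{\sqrt{\pi M^3}} .
\label{norm}
\end{equation}
We write $A_J$ and $A_h$ for the full $\chi_{cJ}K^-$ and $h_cK^-$ amplitudes. The
charmonium always has $J_3=0$.

\section{$B^-\to\chi_{cJ}K^-,\ h_cK^-$ from charm spin conservation}

Write each left-handed quark field as a two-component spinor $(q_\up,q_\dn)$. The
identity
$\bar\sigma^\mu_{\alpha\beta}\,\bar\sigma_{\mu\,\gamma\delta}
=2\epsilon_{\alpha\gamma}\epsilon_{\beta\delta}$
shows that $c^\dagger$ and $s^\dagger$ enter the weak vertex as a spinor singlet.
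For either color structure,
\begin{equation}
Q=8\bigl[(c_\up^\dagger c_\up)(s_\dn^\dagger b_\dn)
        -(c_\up^\dagger c_\dn)(s_\dn^\dagger b_\up)\bigr]
 +8\bigl[(c_\dn^\dagger c_\dn)(s_\up^\dagger b_\up)
        -(c_\dn^\dagger c_\up)(s_\up^\dagger b_\dn)\bigr].
\label{weyl}
\end{equation}
The Weyl equation gives $D^+s_\up=-(D^1-iD^2)s_\dn$. Thus $s_\up$ is the small
component, and by (ii) the second bracket is subleading. Let $Q_0$ be the first
bracket at zeroth order in the relative momentum of the pair. The Wilson lines
that accompany it in the effective theory act on color only. By (iii), the
leading-order amplitudes are the matrix elements of $Q_0$, plus $A_1^{\rm fact}$
in the $\chi_{c1}$ channel.

In both terms of $Q_0$ the charm quark is created with spin up. Let $S$ be the
third component of the spin of the charm \emph{quark} alone. By (i), $S$ commutes
with the leading Hamiltonian. Virtual charm pairs have been integrated out, so
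$S|B\rangle=0$. Since $[S,Q_0]=\frac12Q_0$, every outgoing state $f$ with
eigenvalue $S_f$ satisfies $(S_f-\frac12)\langle f|Q_0|B\rangle=0$. Therefore
\begin{equation}
\langle f,\,{\rm out}|\,Q_0\,|B\rangle=0\qquad\text{if}\quad S_f=-\tfrac12 .
\label{rule}
\end{equation}
This step involves no expansion in the coupling at the scales $m_cv$ or $m_cv^2$,
and no factorization of the charmonium from the $B\to K$ transition.

At this order the twelve $1P$ states are degenerate, and we may use the basis
$|s_c\,s_{\bar c},m\rangle$ with $m=L_3$. The physical states with $J_3=0$ are
\begin{align}
|h_c\rangle&=\tfrac1{\sqrt2}\bigl(|{\up\dn},0\rangle-|{\dn\up},0\rangle\bigr),
\nonumber\\
|\chi_{c0}\rangle&=\tfrac1{\sqrt3}\bigl(|{\up\up},-1\rangle-|t\rangle
+|{\dn\dn},1\rangle\bigr),\nonumber\\
|\chi_{c1}\rangle&=\tfrac1{\sqrt2}\bigl(|{\up\up},-1\rangle
-|{\dn\dn},1\rangle\bigr),\nonumber\\
|\chi_{c2}\rangle&=\tfrac1{\sqrt6}\bigl(|{\up\up},-1\rangle+2|t\rangle
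+|{\dn\dn},1\rangle\bigr),
\label{cg}
\end{align}
with $|t\rangle=(|{\up\dn},0\rangle+|{\dn\up},0\rangle)/\sqrt2$. Inverting these
equations, the amplitudes for the two states with the charm spin down are
\begin{align}
\Delta_h&\equiv A_h+\sqrt{\tfrac13}\,A_0-\sqrt{\tfrac23}\,A_2
=-\sqrt2\,A({\dn\up},0),\nonumber\\
\Delta_1&\equiv A_1-\sqrt{\tfrac23}\,A_0-\sqrt{\tfrac13}\,A_2
=-\sqrt2\,A({\dn\dn},1).
\label{delta}
\end{align}
By Eq.~(\ref{rule}), $Q_0$ contributes to neither. This gives our main result,
\begin{align}
A_h&=\sqrt{\tfrac23}\,A_2-\sqrt{\tfrac13}\,A_0,\label{sr1}\\
A_1-A_1^{\rm fact}&=\sqrt{\tfrac23}\,A_0+\sqrt{\tfrac13}\,A_2,\label{sr2}
\end{align}
up to corrections of relative order $v^2$, $\Lambda/E$ and $\alpha_s$. The
right-hand sides are an orthogonal transformation of $(A_0,A_2)$. Two consequences
are independent of all strong phases:
\begin{gather}
\Bigl|\,|A_0|-\sqrt2\,|A_2|\,\Bigr|\ \le\ \sqrt3\,|A_h|\ \le\
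|A_0|+\sqrt2\,|A_2|,\label{tri}\\
|A_1-A_1^{\rm fact}|^2=|A_0|^2+|A_2|^2-|A_h|^2 .\label{pyth}
\end{gather}

The two amplitudes that remain, $A({\up\dn},0)$ and $A({\up\up},-1)$, are
arbitrary complex numbers. They contain all soft rescattering, including that
through open-charm states in which the charm quarks move slowly. The on-shell
$D_s^{(*)}D^{(*)}$ pairs of Refs.~\cite{Pham,CDP1} have a relative momentum of
order $m_b$. In the present expansion such configurations belong to the hard
corrections, which we consider next.

\section{Vertex and spectator corrections}

We now compute the short-distance corrections to Eq.~(\ref{sr1}). Since $\Delta_h$
is the amplitude for $m=0$, a singlet pair contributes only through the term linear
in the relative momentum $q^3$, and an octet pair only at $q=0$. We can therefore
put all momenta in the $(0,3)$ plane, with
\begin{equation}
p_c^+=p_{\bar c}^-=Mu,\qquad p_c^-=p_{\bar c}^+=M(1-u),\qquad
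u=\tfrac12+q^3/M .
\end{equation}
The left-handed spinors then have a single component, equal to $\sqrt{p^-}$ for
index $\up$ and to $\sqrt{p^+}$ for index $\dn$.

\paragraph{Spectator scattering.}
At leading twist one needs the tree amplitude for $b\to s\,g\,(c\bar c)$ with a
singlet pair. The gluon has momentum $k$ parallel to $p_s$ and transverse
polarization $e$. If it is emitted by $b$ or $s$, the pair comes from a local
current and only the $\chi_{c1}$ is produced. If it is emitted by $\bar c$, the
$c$--$s$ singlet is untouched and the charm spin is up. If it is emitted by $c$,
the Dirac equation and $e\cdot p_c=0$ reduce the amplitude to
\begin{equation}
\frac{1}{2p_c\cdot k}\,
[\bar u_c\,\slashed e^*\slashed k\,\gamma^\mu P_L\,v_{\bar c}]\,
[\bar u_s\gamma_\mu P_Lu_b].
\end{equation}
On writing $\slashed k=\sum u(k)\bar u(k)$, this contains the antisymmetric
product of the left-handed spinors of $k$ and $p_s$. They are parallel, so it
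vanishes. Hence the leading-twist singlet spectator term in $\Delta_h$ is zero,
for any distribution amplitudes of the $B$ and the $K$.

\paragraph{Vertex corrections.}
Conservation of $J_3$ allows only one amplitude with both $s$ and $c$ down. It has
the structure $(c_\dn^\dagger c_\dn)(s_\dn^\dagger b_\dn)$. Self-energies and
$b$--$\bar c$ exchange do not touch the $c$--$s$ singlet. An exchange between $c$
and $s$ conserves the $J_3$ of that pair, which is zero. Only the pairs
$(c,\bar c)$, $(s,b)$, $(c,b)$ and $(s,\bar c)$ can therefore contribute.

After a Fierz transformation where necessary, each of these diagrams is a
correction to a current $\bar u(p')\gamma^\mu P_Lu(p)$, with $p=p_b$ or
$p=-p_{\bar c}$. Without its color factor it is
\begin{equation}
-ig_s^2\int\frac{d^4k}{(2\pi)^4}\,
\frac{(2p'^\nu+\gamma^\nu\slashed k)\,\gamma^\mu P_L\,(2p_\nu+\slashed k\gamma_\nu)}
{k^2\,(k^2+2p'\cdot k)\,(k^2+2p\cdot k)} .
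\end{equation}
Introduce Feynman parameters with measure $2\rho\,d\rho\,dt$ and set
$k=\ell-\rho K$, where $K=tp'+(1-t)p$. The denominator becomes
$(\ell^2-\rho^2K^2+i0)^3$. The term without $k$ and the term quadratic in $\ell$
are multiples of the tree vertex. The terms linear in $K$ multiply that vertex by
$\slashed p\slashed K$ or $\slashed K\slashed p'$. These are combinations of $1$
and $\gamma^0\gamma^3$, and are diagonal in spin. All divergences lie in these
terms, and none of them can produce a spin-down charm quark.

In the remaining term we use
$\gamma^\nu\slashed K\gamma^\mu\slashed K\gamma_\nu=2K^2\gamma^\mu-4K^\mu\slashed K$.
Dropping the multiple of the tree vertex, the $\ell$ and $\rho$ integrals give
\begin{equation}
\frac{\alpha_s}{2\pi}\int_0^1dt\,\frac{K^\mu\slashed K P_L}{K^2-i0}.
\end{equation}
Between left-handed spinors $\slashed K$ acts as ${\rm diag}(K^+,K^-)$. With four
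$\dn$ indices the two currents thus give $(K^-)^2$. The tree amplitude for
$(c_\up^\dagger c_\up)(s_\dn^\dagger b_\dn)$ has a factor 2 instead, and the same
spinor normalization. In units of this tree amplitude a diagram contributes
\begin{equation}
\pm\frac{\alpha_s}{4\pi}\,I,\qquad I=\int_0^1dt\,\frac{(K^-)^2}{K^+K^--i0}.
\end{equation}
The minus sign applies to $(c,b)$ and $(s,\bar c)$ and comes from the Fierz
transformation.

At threshold $K^+=K^-$ for the $(c,\bar c)$ pair, so $I_{c\bar c}=1$. For the
other pairs Eq.~(\ref{kin}) gives, with $w=1-zu$ and with $t\to1-t$ in the last
line,
\begin{align}
I_{sb}&=\int_0^1dt\,\frac{z(1-t)}{1-zt}=1+\frac{1-z}{z}\ln(1-z),\nonumber\\
I_{cb}&=\int_0^1dt\,\frac{z(1-ut)}{1-wt}
=\frac{zu}{w}-\frac{z(w-u)}{w^2}\ln(zu),\\
I_{s\bar c}&=-\int_0^1dt\,\frac{zut}{1-z-wt+i0}
=\frac{zu}{w}-\frac{zu(1-z)}{w^2}\Bigl[\ln\frac{1-z}{z(1-u)}-i\pi\Bigr].\nonumber
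\end{align}
Expanding $I_{cb}+I_{s\bar c}=G_0+G_1\,(u-\frac12)+\dots$, and writing
$L=\ln(1-z)-i\pi$, we find
\begin{equation}
G_0=\frac{2z}{2-z}-\frac{2z(1-z)}{(2-z)^2}L,\qquad
G_1=\frac{8z\,[z+\ln(z/2)]}{(2-z)^2}-\frac{4z(1-z)(2+z)}{(2-z)^3}L .
\label{G}
\end{equation}

The $(c,b)$ and $(s,\bar c)$ exchanges turn the color structures $O_1$ and $O_2$
into $C_FO_1$ and $Q^{(8)}$. The $(c,\bar c)$ and $(s,b)$ exchanges turn them into
$O_2/2-O_1/(2N_c)$ and $C_FO_2$. By Eq.~(\ref{ops}), the octet operator
$(c_\dn^\dagger c_\dn)(s_\dn^\dagger b_\dn)$ is then generated with coefficient
\begin{equation}
\varepsilon=-\frac{\alpha_s}{4\pi}\Bigl[\frac{1+I_{sb}}{2N_c}
+\Bigl(C_F+\frac{C_2}{2C_1}\Bigr)G_0\Bigr]-\frac{C_6}{C_1}
\label{eps}
\end{equation}
relative to the leading one. (The complete one-loop matching at threshold is given
in Ref.~\cite{BGS}.) The last term is the penguin contribution. The operator $O_6$
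has a $V+A$ charm current, and so multiplies the ratio of spin-singlet to
spin-triplet production by $(C_1-C_6)/(C_1+C_6)$, to be equated with
$(1+\varepsilon)/(1-\varepsilon)$. Penguin contractions create the pair through a
vector current and are included in an effective $C_6$.

The spin singlet is created by $c_\up^\dagger c_\up+c_\dn^\dagger c_\dn$. Spin
symmetry therefore gives $A({\dn\up},0)=-\varepsilon A({\up\dn},0)$, which is a
contribution $2\varepsilon A_h$ to $\Delta_h$ at first order.

For the singlet $P$ wave, the $(c,\bar c)$ and $(s,b)$ diagrams have no term odd
in $q^3$. The other two give $-(\alpha_sC_F/4\pi)(C_1/N_c)\,G_1\,q^3/M$. A unit
coefficient corresponds to $\sqrt2/a_2$ times Eq.~(\ref{psi}), and the factor $q^3$
replaces $\Psi(0)$ by $-i\sqrt{3/4\pi}\,R'(0)$. Including the $\sqrt2$ of
Eq.~(\ref{delta}), we obtain
\begin{equation}
A_h+\sqrt{\tfrac13}\,A_0-\sqrt{\tfrac23}\,A_2
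=2\varepsilon A_h-\frac{\alpha_sC_F}{4\pi}\,\frac{C_1}{N_c}\,G_1\,{\cal N}.
\label{nlo}
\end{equation}
This contains no regulator, no distribution amplitude and no octet matrix element
other than $A_h$ itself.

For $m_cv^2\gg\Lambda$ the octet matrix elements are of order $\alpha_s$, and
Eq.~(\ref{nlo}) is complete at that order and at leading power. For
$m_cv^2\sim\Lambda$ there is one more term of relative order
$\alpha_s(\sqrt{E\Lambda})$: spectator scattering with an octet pair, induced by
the second bracket of Eq.~(\ref{weyl}). It involves a new soft matrix element,
which we have not evaluated.

\paragraph{Comparison with published amplitudes.}
The individual amplitudes, which are divergent, provide three independent checks.
First, the vertex functions in Eqs.~(22)--(24) of Ref.~\cite{BV} give
\[
(A_h,A_0,A_2)=\frac{\alpha_sC_F}{4\pi}\frac{C_1}{N_c}\,{\cal N}\,
\Bigl(f[{}^1P_1],\ -\frac{z}{\sqrt3}f[{}^3P_0],\
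\sqrt{\tfrac23}\,\frac1z f[{}^3P_2]\Bigr)
\]
in the phase convention of Eq.~(\ref{cg}). When their expressions are inserted,
the infrared poles and all dilogarithms cancel and
\begin{equation}
f[{}^1P_1]-\frac z3\,f[{}^3P_0]-\frac2{3z}\,f[{}^3P_2]=-G_1 ,
\end{equation}
in agreement with Eq.~(\ref{nlo}).

Second, the spectator kernels in Eq.~(26) of that paper give
\begin{equation}
(A_h,A_0,A_1,A_2)\propto
\Bigl(1,\ \frac{2r-1}{\sqrt3},\ \sqrt2\,(1+r),\ \sqrt{\tfrac23}\,(1+r)\Bigr),
\qquad r=\frac{z}{(1-z)\bar y},
\end{equation}
where $\bar y$ is the gluon momentum fraction. Here $\Delta_h=0$ identically. The
endpoint singular term $r$ also cancels in $\Delta_1$.

Third, the twist-3 spectator terms of Refs.~\cite{MGC1,MGC2} have the form
$(A_h,A_0,A_2)\propto(x_h,\,-x_0/\sqrt3,\,\sqrt{2/3}\,x_2)$. For a degenerate
multiplet and an endpoint cutoff $\lambda$, their singular parts are
\begin{equation}
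x_h=\frac{3z}{2\lambda}+(1+z)\ln\lambda,\quad
x_0=\frac{5z}{2\lambda}+(1-z)\ln\lambda,\quad
x_2=\frac{z}{\lambda}+(1+2z)\ln\lambda .
\end{equation}
They satisfy $3x_h=x_0+2x_2$. The linear divergences, which represent the leading
soft contribution and dominate those estimates, thus obey Eq.~(\ref{sr1}).

\section{$\Lambda_b\to\chi_{cJ}\Lambda,\ h_c\Lambda$ from charm spin conservation}

For baryons the strong phase drops out and one obtains an equality between rates.
We work at leading order, with the operator $Q_0$, and now $z=M^2/m_{\Lambda_b}^2$.
The light constituents of the $\Lambda_b$ have spin zero, so its spin is that of
the $b$ quark. The first term of $Q_0$ turns a spin-down $b$ into a pair
${\up\dn}$. The second turns a spin-up $b$ into a pair ${\up\up}$, with relative
magnitude $(p_b^-/p_b^+)^{1/2}=\sqrt z$. By (i) the rest of the matrix element does
not depend on the heavy spins. Up to a sign,
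\begin{equation}
\Lambda_b^{\dn}\to\sum_mZ_m\,|{\up\dn},m\rangle,\qquad
\Lambda_b^{\up}\to\sqrt z\,\sum_mZ_m\,|{\up\up},m\rangle .
\end{equation}
In both cases conservation of $J_3$ fixes the $\Lambda$ helicity to be
$-\frac12-m$. Only $m=0$ and $m=-1$ occur, and they do not interfere.

The squared Clebsch--Gordan coefficients for $(h_c,\chi_{c0},\chi_{c2})$ are
$(\frac12,\frac16,\frac13)$ in $|{\up\dn},0\rangle$,
$(\frac12,0,\frac14)$ in $|{\up\dn},-1\rangle$,
$(0,0,\frac12)$ in $|{\up\up},0\rangle$ and
$(0,\frac13,\frac16)$ in $|{\up\up},-1\rangle$.
With $w_0=|Z_0|^2$ and $w_1=|Z_{-1}|^2$, the rates divided by phase space are
\begin{equation}
\hat\Gamma_h=\frac{w_0+w_1}{2},\qquad
\hat\Gamma_0=\frac{w_0}{6}+\frac{zw_1}{3},\qquad
\hat\Gamma_2=\Bigl(\frac13+\frac z2\Bigr)w_0+\Bigl(\frac14+\frac z6\Bigr)w_1 .
\end{equation}
Eliminating $w_0$ and $w_1$ gives
\begin{equation}
2(1-2z)\,\hat\Gamma_2=(1+4z)\,\hat\Gamma_0+(1-2z-4z^2)\,\hat\Gamma_h .
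\end{equation}
Since $w_0,w_1\ge0$, we also have, for the physical value $z=0.39$,
\begin{equation}
\frac{3+2z}{4z}\le\frac{\hat\Gamma_2}{\hat\Gamma_0}\le2+3z,\qquad
3\le\frac{\hat\Gamma_h}{\hat\Gamma_0}\le\frac{3}{2z}.
\label{baryon}
\end{equation}

\section{Results}

Table~\ref{table} lists the amplitudes extracted from Eq.~(\ref{data}) through
$|A|^2=8\pi m_B^2\,\BR/(\tau_B\,p)$, where $p$ is the decay momentum and
$\tau_B=1.638$ ps. The last column is the range that Eq.~(\ref{tri}) allows for
each mode, given the central values of the other two.

\begin{table}[ht]
\caption{Measured amplitudes and leading-order ranges. Branching ratios are in
units of $10^{-5}$.}
\label{table}
\begin{center}
\begin{tabular}{|l|c|c|c|c|}\hline
Mode & $p$ (GeV) & $|A|$ ($10^{-7}$ GeV) & BR measured & BR allowed\\ \hline
$\chi_{c0}K^-$ & 1.478 & $1.70\pm0.08$ & $15.1^{+1.5}_{-1.3}$ & 3.6--25\\
$\chi_{c2}K^-$ & 1.379 & $0.47\pm0.09$ & $1.1\pm0.4$ & 0.1--25\\
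$h_cK^-$       & 1.401 & $0.86\pm0.14$ & $3.7\pm1.2$ & 1.7--9.3\\
$\chi_{c1}K^-$ & 1.412 & $3.07\pm0.07$ & $47.4\pm2.2$ & \\ \hline
\end{tabular}
\end{center}
\end{table}

The data satisfy the inequality. With experimental errors, the bounds on the $h_c$
mode are
\begin{equation}
(1.7\pm0.5)\times10^{-5}\ \le\ \BR(B^-\to h_cK^-)\ \le\ (9.3\pm1.1)\times10^{-5}.
\label{window}
\end{equation}
The Belle limit $\BR(B^0\to h_cK^0_S)<1.4\times10^{-5}$ \cite{Belle} favors, by
isospin, the lower part of this range. The small $\chi_{c2}$ and $h_c$ rates are
thus not two separate puzzles: if $A_2$ is small for any reason, the $h_c$ rate
must approach one third of the $\chi_{c0}$ rate. Several calculations obtained
values inside Eq.~(\ref{window}) \cite{MGC2,PQCD,BV}, but the range itself needs
none of their regulators or wave functions.

To estimate the right-hand side of Eq.~(\ref{nlo}) we take $z=0.45$,
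$\alpha_s=0.3$, $C_1=1.1$, $C_2=-0.25$, $C_6=-0.05$, $|V_{cb}V_{cs}|=0.040$, and,
as in Ref.~\cite{MGC2}, $f_+=0.80$ and $|R'(0)|^2=0.075\ {\rm GeV}^5$. Then
\begin{equation}
G_0=0.70+0.65i,\quad G_1=-1.17+2.05i,\quad \varepsilon\simeq0.02-0.02i,\quad
|{\cal N}|=5.7\times10^{-7}\ {\rm GeV}.
\end{equation}
The two terms have magnitudes $0.05\times10^{-7}$ GeV and $0.16\times10^{-7}$ GeV,
which together are at most about $12\%$ of $|A_0|$. With the least favorable phases
they widen Eq.~(\ref{window}) to $(0.8\text{--}13)\times10^{-5}$. This is still
below the whole range predicted by the meson loop model \cite{CDP2}.

Equation~(\ref{pyth}) determines the nonfactorizable part of the $\chi_{c1}$
amplitude from the other three modes:
\begin{equation}
|A_1-A_1^{\rm fact}|=(1.54\pm0.12)\times10^{-7}\ {\rm GeV},
\end{equation}
where the error is experimental. This is half of the measured amplitude. By
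Eq.~(\ref{norm}) the rest requires an effective $|a_2|\gtrsim0.19$, which is
compatible with the range $0.25$--$0.40$ needed for $J/\psi K^-$ \cite{Pham}. We do
not explain the size of this effective coefficient.

For the baryons, the decay momenta to $\chi_{c0}$, $h_c$ and $\chi_{c2}$ are
$1.517$, $1.431$ and $1.407$ GeV. Equation~(\ref{baryon}) then gives
\begin{equation}
\frac{\BR(\Lambda_b\to\chi_{c2}\Lambda)}{\BR(\Lambda_b\to\chi_{c0}\Lambda)}
=2.2\text{--}2.9,\qquad
\frac{\BR(\Lambda_b\to h_c\Lambda)}{\BR(\Lambda_b\to\chi_{c0}\Lambda)}
=2.8\text{--}3.6 .
\label{pred}
\end{equation}
The corresponding ratios in $B^-$ decay are $0.07$ and $0.25$. The difference
arises because the $m=0$ and $m=-1$ amplitudes can cancel in $\chi_{c2}K^-$,
whereas in $\chi_{c2}\Lambda$ they feed different helicity states. LHCb has found
the $\chi_{c2}$ and $\chi_{c1}$ rates to be nearly equal in
$\Lambda_b\to\chi_{cJ}\,pK^-$ \cite{LHCb}. This agrees with our picture, although
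the $pK^-$ system is too heavy for a quantitative comparison.

The ranges above do not include the corrections of order $v^2$, $\Lambda/E$ and
$\alpha_s(\sqrt{E\Lambda})$, nor, for the baryons, the hard corrections. Each of
these parameters is about $0.3$, so deviations of that size in the amplitudes are
possible. They would shift the end points of Eqs.~(\ref{window}) and (\ref{pred})
appreciably. They would not remove the factor of thirty or more between the
$\chi_{c2}/\chi_{c0}$ ratios of baryons and mesons.

\section{Conclusion}

At leading order the charm quark in these decays is produced with a definite spin
along the kaon direction, and keeps it. The nonfactorizable amplitudes of the four
$P$-wave modes then reduce to two complex numbers and obey the sum rules
(\ref{sr1}) and (\ref{sr2}). These hold for arbitrary soft rescattering and do not
require a Coulombic bound state. The combination of amplitudes in the first sum
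rule is free of the divergences that have limited QCD factorization, and its vertex
correction is small. The absolute size of the two remaining amplitudes is not
predicted.

Present $B$ data agree with the first sum rule, but they test only an inequality. A
sharper test is a measurement of $\Lambda_b\to\chi_{c0}\Lambda$,
$\chi_{c2}\Lambda$ and $h_c\Lambda$, where the $\chi_{c0}$ mode should be the
rarest of the three.

\end{document}
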